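# On Logarithm-Free Regret in Episodic Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regret minimisation over $K$ episodes of a Markov decision process with $S$ states, $A$ actions, horizon $H$ and step-dependent dynamics. The minimax regret was known to be $\sqrt{H^3SAK}$ only up to logarithmic factors. We give a polynomial-time strategy with expected regret $O(\sqrt{H^3SAK}+H^2SA\log^2K)$. This matches the lower bound up to a universal constant once $K$ exceeds $SAH$, below which the regret is linear, by a factor of order $\log^4K$. The main tool is a deviation inequality whose confidence level adapts to both the sample size and the variance. We also show that optimism at a fixed confidence level cannot yield such a bound, and we remove the logarithmic factors from the sample complexity of best-policy identification.

## 1 Introduction

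A learner that repeats a multi-step task, such as guiding customers through a sequence of web pages, must try actions whose value it does not yet know. The usual approach is to compute upper confidence bounds on these values and to act as if the bounds were exact. The confidence level is set so high that the bounds hardly ever fail. We show that a learner who lets them fail, by small amounts, attains the minimax regret up to a universal constant.

The learner plays $K$ episodes of $H$ steps in an unknown Markov decision process (MDP) with rewards in $[0,1]$. In episode $k$ it chooses a policy $\pi_k$ and follows it from a random initial state $s_1^k$. With $V_1^\pi$ the value of $\pi$ and $V_1^*$ the optimal value, the regret is

$$R(K)=\mathbb E\sum_{k=1}^K\big(V_1^*-V_1^{\pi_k}\big)(s_1^k).\tag{1}$$

The worst-case regret is at least of order $\sqrt{H^3SAK}$ (Jin et al., 2018; Domingues et al., 2021). Upper bounds that agree with this up to logarithms begin with Azar et al. (2017), and were refined by Zanette and Brunskill (2019) and Zhang et al. (2021), among others. Zhang et al. (2024) obtained one for all $K$, with five logarithms under the square root. Lee and Oh (2025) need only two, at the price of a second-order term quadratic in $S$. More recent extensions and simplifications still use a fixed confidence level (Chen and Zhang, 2026; Cassel and Rosenberg, 2026). For bandits, the corresponding gap was closed by Audibert and Bubeck (2009). For MDPs we know of no logarithm-free bound, even for very large $K$.

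Our starting point is the work of Garivier, Kaufmann and Lattimore (2016) on two-armed bandits. They match the risk that a strategy accepts to the regret that the error would cause. After $n$ samples and with horizon $T$, this leads to the threshold $\log(T/n)$ in place of $\log T$, a choice that goes back to Lai (1987); see also Ménard and Garivier (2017). Their analysis rests on two deviation inequalities, one for the underestimation of the best arm and one for the total overestimation of the other. They also use a change of measure to show that a natural restricted class of strategies falls short. We follow the same plan.

Two obstacles appear in an MDP. First, the right power of $H$ requires bonuses that depend on the variance, and we make the confidence level depend on it too. Second, confidence bounds that fail often corrupt the values from which earlier bounds are computed. We handle this with a random function that lies below the learner's estimates in every episode. It is built backwards in time, and its expected shortfall adds up along an optimal trajectory without any union bound.

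Several other ingredients are borrowed. Monotone variance bonuses come from Zhang et al. (2021), and the total-variance argument from Azar et al. (2013). Lee and Oh (2025) already tolerate an underestimation proportional to the variance, on an event of high probability. The doubling batches and the union bound over their completion times, which we use only for the second-order term, are due to Zhang et al. (2024).

## 2 Notation and Summary of Results

A *triple* $z=(h,s,a)$ consists of a step, a state and an action. Playing it returns a reward and a next state $(r,s')$, drawn from an unknown law $P_z$. For a function $f$ on states, $r+f$ denotes the function $(r,s')\mapsto r+f(s')$. We write $P_zF$ and $\mathrm{Var}_z(F)$ for the mean and variance of $F$ under $P_z$. Thus $V^*_{H+1}=0$ and
$$V_h^*(s)=\max_aP_{(h,s,a)}(r+V^*_{h+1}).$$
Initial states are drawn independently from a fixed unknown law, which may be a point mass. A policy maps $(h,s)$ to an action. A strategy chooses $\pi_k$, possibly at random, from the previous episodes, and it knows $K$. Throughout,

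$$B=\sqrt{H^3SAK},\qquad L=\lceil\log_2(K+1)\rceil,\qquad x_+=\max\{x,0\}.$$

The table gives the results up to universal constants.

| Statement | Bound |
|---|---|
| Lower bound on the optimistic gap at confidence $1-\delta$ (Theorem 1) | $B\sqrt{\log(1/\delta)}$ |
| Lower bound on the regret of any strategy (Theorem 2) | $\min\{HK,\,B\}$ |
| Upper bound of Zhang et al. (2024), with probability $1-\delta$ | $\min\{HK,\,B\log^{5/2}(SAHK/\delta)\}$ |
| Upper bound on the expected regret (Theorem 3) | $\min\{HK,\,B+H^2SAL^2\}$ |

The minimax regret is therefore of order $\min\{HK,B\}$ for every $K$ outside the window $SAH<K<SAH\,L^4$. Inside this window we determine it only up to a factor $O(L)$.

Section 3 treats fixed confidence levels and Section 4 presents our strategy. Section 5 turns to best-policy identification. The proofs are in the appendices, beginning with a common proof of the two lower bounds.

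## 3 Fixed-Confidence Strategies

Call a strategy *$\delta$-optimistic* if before each episode $k$ it announces a function $\hat V_1^k$ such that, in every MDP and for all $k$ and $s$,
$$\mathbb P\big(\hat V_1^k(s)<V_1^*(s)\big)\le\delta.$$
The standard analysis bounds the regret by $\delta HK$ plus the *optimistic gap*

$$G(K)=\mathbb E\sum_{k=1}^K\big(\hat V_1^k-V_1^{\pi_k}\big)_+(s_1^k).$$

**Theorem 1.** *Let $S\ge3$, $A\ge2$, $H\ge4$, $\delta\le1/16$ and $K\ge SAH\log(1/\delta)$. For every $\delta$-optimistic strategy there is an MDP in which*
$$G(K)\ge\frac{B}{64}\sqrt{\log(1/\delta)}.$$

The proof is in Appendix A. The term $\delta HK$ is $O(B)$ only if $\delta=O(\sqrt{SAH/K})$. This route therefore loses a factor of order $\sqrt{\log(K/(SAH))}$, however sharp the confidence intervals are. The theorem limits the method of analysis; it does not bound the regret itself from below.

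## 4 Strategies with a Variable Confidence Level

**The lower bound.** The following result is known in substance (Jin et al., 2018; Domingues et al., 2021). Appendix A derives it from the same construction as Theorem 1.

**Theorem 2.** *Let $S\ge3$, $A\ge2$ and $H\ge4$. For every strategy there is an MDP in which $R(K)\ge\min\{HK,B\}/160$.*

**The index.** Set

$$\bar\theta=\frac1{48H},\qquad\lambda=\min\Big\{\sqrt{\frac{SA}{HK}},\ \bar\theta\Big\},\qquad\theta_j=2^j\lambda\quad(0\le j\le J),$$

where $J$ is the largest integer with $\theta_J\le\bar\theta$. The observations of each triple $z$ are split into consecutive batches $\ell=0,1,\dots$ of sizes $2^\ell$. Only batches $\ell<L$ can be completed. Let $\hat p_{z,\ell}$ be the empirical law of batch $\ell$. For a function $F$ of $(r,s')$ with values in $[0,H]$, define

$$U_{z,\ell}(F)=\hat p_{z,\ell}F+\min_{0\le j\le J}\Big\{2\theta_j\mathrm{Var}_{\hat p_{z,\ell}}(F)+\frac{4(j+1)}{\theta_j2^\ell}\Big\}.\tag{2}$$

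Each $j$ gives a linear boundary, and the risk attached to it decreases geometrically in $j$. Small values of $j$ guard against errors of order $\lambda$ times the variance. Such errors are cheap, and we let them occur with constant probability.

For a batch of size $n$ with variance $v$, and when the minimising $j$ is interior, the bonus is of order
$$\sqrt{\frac vn\log\frac1{\lambda^2vn}}.$$
For $S=H=1$ and constant $v$, this is the familiar $\sqrt{\log(K/(An))/n}$.

> **Algorithm 1: UCBVI\***
>
> **input:** $S,A,H,K$
>
> **for** $k=1,\dots,K$:
>
> 1. Set $\hat V^k_{H+1}=0$.
> 2. For $h=H,\dots,1$, compute the following for every $z=(h,s,a)$.
>    - If $z$ has never been visited, set $\hat Q^k(z)=H-h+1$.
>    - Otherwise set $\hat Q^k(z)=\min\{H-h+1,\ U_{z,\ell}(r+\hat V^k_{h+1})\}$, where $\ell$ is the last completed batch of $z$.
>    - Set $\hat V_h^k(s)=\max_a\hat Q^k(h,s,a)$, and let $\pi_k(h,s)$ be a maximiser.
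> 3. Play $\pi_k$ for one episode and record the observations.

**Theorem 3.** *For all $S,A,H,K$ and every MDP, the regret of UCBVI\* satisfies*

$$R(K)\le350\sqrt{H^3SAK}+1500\,H^2SAL^2.$$

*In particular, $R(K)\le1850\sqrt{H^3SAK}$ whenever $K\ge SAH\,L^4$.*

The proof is in Appendix B and uses the deviation inequalities of Appendix D. We have not optimised the constants. Since also $R(K)\le HK$, and $\min\{x,y\}\le\sqrt{xy}$, the regret is $O(BL)$ for every $K$.

## 5 Best-Policy Identification

A policy is *$\varepsilon$-optimal* if its value, averaged over the initial state, is within $\varepsilon$ of the optimum. Domingues et al. (2021) show that finding one with probability $1-\delta$ takes $\Omega(H^3SA\,\varepsilon^{-2}\log(1/\delta))$ episodes. Their bound holds when $\varepsilon/H$ and $\delta$ are small and $H$ is at least of order $\log_AS$. The upper bounds of Ménard et al. (2021) and Zhang et al. (2024) exceed it by logarithmic factors. For bandits, such factors were removed by Even-Dar et al. (2006). Theorem 3 removes them for MDPs.

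**Theorem 4.** *Let $A\ge2$, $0<\varepsilon\le H/\log^2(2SAH)$ and $e^{-SAH}\le\delta\le1/2$. There is a strategy that returns an $\varepsilon$-optimal policy with probability at least $1-\delta$, after at most*
$$C\,\frac{H^3SA}{\varepsilon^2}\log\frac1\delta$$
*episodes, where $C$ is a universal constant.*

The proof is in Appendix C.

## 6 Conclusion: Beyond Known Budgets and Step-Dependent Dynamics

If $K$ is unknown, one can restart UCBVI\* with doubling budgets. This multiplies the leading term by a constant and the second-order term by $O(L)$.

We leave open whether logarithms are needed in the window $SAH<K<SAH\,L^4$. In our proof they come from the small batches and from the union bound over completion times.

The proof also uses the independence of the samples taken at different steps. Logarithm-free bounds for stationary dynamics, or for the average-reward criterion, would need a further idea.

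## Notation for the Proofs

Each triple $z$ has a *table* of independent samples from $P_z$, drawn before play begins. The $i$th visit to $z$ reveals the $i$th entry. The tables are independent of each other and of the initial states. This construction does not change the law of the interaction, and it defines $\hat p_{z,\ell}$ and $U_{z,\ell}$ even for batches that are never completed.

We write $\mathbb E^\pi$ for the expectation over a fresh trajectory of the policy $\pi$, with states $s_h$ and triples $z_h$. The states and triples of episode $k$ are $s_h^k$ and $z_h^k$.

## A Proof of the Lower Bounds (Theorems 1 and 2)

We use a variant of the construction of Domingues et al. (2021). There are $m=S-2$ waiting states and two absorbing states, *good* and *bad*. The initial state is uniform over the waiting states. Let $h_0=\lfloor H/2\rfloor$.

An *exit* of a waiting state is a pair $(h,a)$ with $h\le h_0$ and $a\ne1$. Each waiting state has $d=(A-1)h_0\ge2$ exits, and all other actions leave the state unchanged. An exit leads to the good state with probability $1/2$, or $1/2+\varepsilon$ if it is *marked*, and otherwise to the bad state.

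The reward is $1$ in the good state at steps $h>h_0$, and $0$ elsewhere. Reaching the good state is thus worth $w=H-h_0\ge H/2$. Note that $SAH/15\le md\le SAH$.

Fix a waiting state $s$ and the marks of the other states. Let $\mathbb P_0$ be the law of the interaction when $s$ has no mark, and $\mathbb P_i$ the law when its exit $i$ is marked. Let $N_i$ count the uses of that exit, so that $\sum_i\mathbb E_0N_i\le K/m$.

Write $\mathrm{kl}$ for the Bernoulli divergence. For $\varepsilon\le1/4$ we have $\mathrm{kl}(1/2,1/2+\varepsilon)\le3\varepsilon^2$. The chain rule and the data-processing inequality give, for every event $E$,

$$\mathrm{kl}\big(\mathbb P_0(E),\mathbb P_i(E)\big)\le3\varepsilon^2\,\mathbb E_0N_i.\tag{3}$$

**Fixed confidence.** Consider the MDP with no marks, in which no policy is worth more than $w/2$. Put $\varepsilon=\frac14\sqrt{md\log(1/\delta)/K}\le\frac14$.

Given $s$, choose $i$ with $\mathbb E_0N_i\le K/(md)$. The event $E=\{\hat V_1^k(s)<w(1/2+\varepsilon)\}$ has $\mathbb P_i(E)\le\delta$. Since $\mathrm{kl}(p,q)\ge p\log(1/q)-\log2$, inequality (3) gives
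$$\mathbb P_0(E)\le\frac3{16}+\frac{\log2}{\log(1/\delta)}<\frac12.$$
This holds for all $s$ and $k$. Therefore $G(K)\ge Kw\varepsilon/2\ge B\sqrt{\log(1/\delta)}/64$.

**General strategies.** Mark one exit of each waiting state, independently and uniformly. Put $\varepsilon=\frac15\sqrt{md/\max\{K,SAH\}}$.

Fix $s$, $k$ and the other marks. Let $E_i$ be the event that $\pi_k$, started from $s$, takes exit $i$. These events are disjoint, so (3) and the inequalities of Pinsker and Jensen give

$$\frac1d\sum_i\mathbb P_i(E_i)\le\frac1d+\sqrt{\frac{3\varepsilon^2K}{2md}}\le\frac34.$$

Missing the marked exit costs at least $w\varepsilon$. The regret averaged over the marks is thus at least $Kw\varepsilon/4\ge\min\{HK,B\}/160$. ∎

## B Proof of Theorem 3

If $K<48^2SAH$, then $R(K)\le HK\le48B$. Assume from now on that $K\ge48^2SAH$. Then

$$\lambda=\sqrt{\frac{SA}{HK}},\qquad\lambda H^2K=\frac{SAH}\lambda=B,\qquad L\ge12,\qquad J\le L/2.$$

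Define the Bellman errors $\beta_h^k=\hat Q^k(z_h^k)-P_{z_h^k}(r+\hat V_{h+1}^k)$, and set

$$\mathcal U=\mathbb E\sum_k\big(V_1^*-\hat V_1^k\big)_+(s_1^k),\qquad\mathcal E=\mathbb E\sum_{k,h}(\beta_h^k)_+.$$

Since $\hat V_h^k(s_h^k)=\hat Q^k(z_h^k)$, telescoping gives $\mathbb E\sum_h\beta_h^k=\mathbb E(\hat V_1^k-V_1^{\pi_k})(s_1^k)$. Hence

$$R(K)\le\mathcal U+\mathcal E.\tag{4}$$

We use the following forms of the law of total variance.

**Lemma 1.** *Let $\pi$ be any policy.*

*(a) If $f_h$ takes values in $[0,H-h+1]$ for $h\le H+1$, then*
$$\mathbb E^\pi\sum_h\mathrm{Var}_{z_h}(r+f_{h+1})\le2H^2+2H\,\mathbb E^\pi\sum_h\big(f_h(s_h)-P_{z_h}(r+f_{h+1})\big)_+.$$

*(b) If $f_h$ takes values in $[-H,H]$ and $f_{H+1}=0$, then*
$$\mathbb E^\pi\sum_h\mathrm{Var}_{z_h}(f_{h+1})\le2H\,\mathbb E^\pi\big(-f_1(s_1)\big)_++4H\,\mathbb E^\pi\sum_h\big(f_h(s_h)-P_{z_h}f_{h+1}\big)_+.$$

*Proof.* We use $x^2-y^2\le2b(x-y)_+$ for $x,y\in[0,b]$.

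For (a), note that $(r+f_{h+1})^2\le f_{h+1}^2+2H$. After a shift of the index, the left side is at most
$$2H^2+\mathbb E^\pi\sum_h\Big[f_h(s_h)^2-\big(P_{z_h}(r+f_{h+1})\big)^2\Big].$$
Apply the inequality with $b=H$.

For (b), put $g_h=f_h+H\in[0,2H]$. The left side equals
$$H^2-\mathbb E^\pi g_1(s_1)^2+\mathbb E^\pi\sum_h\Big[g_h(s_h)^2-(P_{z_h}g_{h+1})^2\Big].$$
Now use $H^2-g_1^2\le2H(-f_1)_+$ and the inequality with $b=2H$. ∎

**Step 1: underestimation.** The index (2) is nondecreasing in $F$ among functions with values in $[0,H]$. Indeed, let $F_1,\dots,F_n$ be the values of $F$ on the batch and $\bar F$ their mean. The derivative of the $j$th expression with respect to $F_i$ is
$$\frac{1+4\theta_j(F_i-\bar F)}n\ge0,$$
and a minimum of nondecreasing functions is nondecreasing.

Let $\pi^*$ be an optimal policy. Set $W_{H+1}=0$ and, with $z=(h,s,\pi^*(h,s))$,

$$W_h(s)=\min\Big\{P_z(r+W_{h+1}),\ \min_{\ell<L}U_{z,\ell}(r+W_{h+1})\Big\}\in[0,H-h+1].$$

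By monotonicity and backward induction, $\hat V_h^k\ge W_h$ for all $k$ and $h$. Moreover, $W_h$ depends only on the tables of steps $h,\dots,H$.

Let $\xi_h(s)=P_z(r+W_{h+1})-W_h(s)\ge0$. Given the tables of the steps after $h$, the function $W_{h+1}$ is fixed and the table of $z$ is still i.i.d. Lemma 2(a) of Appendix D therefore gives

$$\mathbb E\,\xi_h(s)\le6\lambda\,\mathbb E\,\mathrm{Var}_z(r+W_{h+1}).$$

For fixed tables, telescoping shows that $(V_1^*-W_1)(s)$ is the expected sum of the $\xi_h(s_h)$ along a trajectory of $\pi^*$ started at $s$. In particular it is nonnegative.

The law of that trajectory does not depend on the tables. Also, the positive parts in Lemma 1(a) vanish for $f=W$ and $\pi=\pi^*$. Consequently,

$$\mathcal U\le K\,\mathbb E\,\mathbb E^{\pi^*}\sum_h\xi_h(s_h)\le6\lambda K\cdot2H^2=12B.\tag{5}$$

**Step 2: splitting the Bellman error.** First visits to a triple contribute at most $H\cdot SAH$ to $\mathcal E$. Consider any other visit to $z=z_h^k$, at which batch $\ell$ is in use. Each batch $\ell$ of $z$ is in use for at most $2^{\ell+1}$ visits.

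Write $\Delta_h^k=\hat V_h^k-V_h^*$, and define

$$X=r+V_{h+1}^*-P_z(r+V_{h+1}^*),\qquad v_z=P_zX^2,\qquad Y=\Delta_{h+1}^k-P_z\Delta_{h+1}^k.$$

The function $r+\hat V_{h+1}^k$, centred under $P_z$, equals $X+Y$. Its empirical variance is thus at most $2\hat p_{z,\ell}X^2+2\hat p_{z,\ell}Y^2$. Since $\theta_j\le\bar\theta$, we obtain
$$\beta_h^k\le M_{z,\ell}+\hat p_{z,\ell}(Y+4\bar\theta Y^2),$$
where
$$M_{z,\ell}=\min_{0\le j\le J}\Big\{\hat p_{z,\ell}(X+4\theta_jX^2)+\frac{4(j+1)}{\theta_j2^\ell}\Big\}.$$

For a function $f$ on states with values in $[-H,H]$, let
$$Z_{z,\ell}(f)=\hat p_{z,\ell}\big(f-P_zf+4\bar\theta(f-P_zf)^2\big)-6\bar\theta\,\mathrm{Var}_z(f).$$
Then

$$(\beta_h^k)_+\le11\lambda v_z+(M_{z,\ell}-11\lambda v_z)_++Z_{z,\ell}(\Delta_{h+1}^k)_++6\bar\theta\,\mathrm{Var}_z(\Delta_{h+1}^k).\tag{6}$$

We bound the expected sum of each term over all visits.

**Step 3: the terms that involve only $V^*$.** Apply Lemma 1(a) with $f=V^*$ and $\pi=\pi_k$, conditionally on the previous episodes. The expected sum of the positive parts is the suboptimality of $\pi_k$, which is at most $H$. The first term of (6) therefore contributes at most
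$$11\lambda\cdot4H^2K=44B.$$

The sum of the second term is at most $\sum_z\sum_{\ell<L}2^{\ell+1}(M_{z,\ell}-11\lambda v_z)_+$. By Lemma 2(c), its expectation is at most

$$122B+192\,H^2SAL(4J+11).$$

**Step 4: the adaptive term.** The function $\Delta_{h+1}^k$ depends on the samples of step $h$, but only through the times at which batches are completed. Following Zhang et al. (2024), we take a union bound over these times.

A *schedule* $\sigma$ assigns an element of $\{1,\dots,K,\infty\}$ to each pair $(z,\ell)$ with $\ell<L$. Let $\hat V^{\sigma,k}$ be the output of the recursion in Algorithm 1 when each $z$ uses the largest $\ell$ with $\sigma(z,\ell)\le k$. A triple with no such $\ell$ is treated as unvisited.

A *selection* $\kappa$ assigns to each pair $(z,\ell)$ an episode or the symbol $\varnothing$. With $h$ denoting the step of $z$, put

$$\Phi(\sigma,\kappa)=\bar\theta\sum_{(z,\ell):\,\kappa(z,\ell)\ne\varnothing}2^\ell\,Z_{z,\ell}\big(\hat V_{h+1}^{\sigma,\kappa(z,\ell)}-V_{h+1}^*\big).$$

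Fix $\sigma$ and $\kappa$. The terms of step $h$ involve only the tables of steps $h,\dots,H$. Given the tables of the steps after $h$, the arguments of $Z_{z,\ell}$ are fixed and the batches of step $h$ are independent.

Since $\bar\theta\cdot2H\le1/10$, Lemma 2(b) applies to each sample in these batches. The exponential of the sum of the terms of step $h$ thus has conditional expectation at most $1$. Integrating out steps $1,2,\dots,H$ in turn gives $\mathbb Ee^{\Phi(\sigma,\kappa)}\le1$.

There are $(K+1)^{2SAHL}$ pairs $(\sigma,\kappa)$, so Jensen's inequality gives

$$\mathbb E\max_{\sigma,\kappa}\Phi(\sigma,\kappa)\le2SAHL\log(K+1).$$

Now let $\sigma(z,\ell)$ be the first episode at whose start batch $\ell$ of $z$ is complete, or $\infty$ if there is none. Then $\hat V^{\sigma,k}=\hat V^k$ for all $k$.

Among the visits to $z$ that use batch $\ell$, let $\kappa(z,\ell)$ be the episode that maximises $Z_{z,\ell}(\Delta_{h+1}^k)$. Set $\kappa(z,\ell)=\varnothing$ if no such visit gives a positive value. The sum of the third term of (6) is then at most $2\Phi(\sigma,\kappa)/\bar\theta$. Its expectation is at most

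$$192\,H^2SAL\log(K+1).$$

**Step 5: the variance of the error.** At $z=z_h^k$ we have

$$\Delta_h^k(s_h^k)-P_z\Delta_{h+1}^k=\beta_h^k-\big(V_h^*(s_h^k)-P_z(r+V_{h+1}^*)\big)\le\beta_h^k.$$

Apply Lemma 1(b) to $f=\Delta^k$ and $\pi=\pi_k$, conditionally on the previous episodes, and then use (5). The last term of (6) contributes at most

$$6\bar\theta\,(2H\,\mathcal U+4H\,\mathcal E)=\frac{\mathcal U}4+\frac{\mathcal E}2\le3B+\frac{\mathcal E}2.$$

**Conclusion.** Adding the contributions gives

$$\mathcal E\le\frac{\mathcal E}2+169B+H^2SA\big(1+192L(4J+11)+192L\log(K+1)\big).$$

We have $4J+11\le3L$ and $\log(K+1)\le0.7L$, so the last bracket is at most $712L^2$. Since $\mathcal E$ is finite, it follows that
$$\mathcal E\le338B+1424\,H^2SAL^2.$$
Together with (4) and (5), this proves the first claim. The second follows because $K\ge SAH\,L^4$ is equivalent to $H^2SAL^2\le B$. ∎

## C Proof of Theorem 4

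Let $K=\lceil7400^2H^3SA/\varepsilon^2\rceil$ and $\rho=K/(SAH)$. The condition on $\varepsilon$ gives $\rho\ge5\cdot10^7\log^4(2SAH)$. Both $\log_2(4SAH)$ and $\log_2\rho$ are then at most $\rho^{1/4}/2$, so
$$L\le\log_2(4K)\le\rho^{1/4}.$$
Theorem 3 therefore gives $R(K)\le1850B\le\varepsilon K/4$. By Markov's inequality, the policy used in a uniformly chosen episode is $\varepsilon/2$-optimal with probability at least $1/2$.

Repeat this independently $m=\lceil\log_2(2/\delta)\rceil$ times. With probability at least $1-\delta/2$, one of the $m$ candidates is $\varepsilon/2$-optimal.

Play each candidate for $\lceil8H^2\varepsilon^{-2}\log(4m/\delta)\rceil$ further episodes, and return the one with the largest average return. By Hoeffding's inequality, all $m$ averages are accurate to $\varepsilon/4$ with probability at least $1-\delta/2$. On both events the output is $\varepsilon$-optimal.

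Finally, $\log(4m/\delta)=O(SAH)$, so the total number of episodes is $O(mK)$. ∎

## D Deviation Inequalities

Parts (a) and (c) below play the roles of parts (c) and (b) of Lemma 1 in Garivier et al. (2016). The bound in (a) is proportional to the variance, with no additive term. This is what allows it to be summed over the $H$ steps of an episode.

**Lemma 2.** *Let $F$ be a random variable in $[0,H]$ with mean $\mu$ and variance $v$, and let $X=F-\mu$. For $\ell<L$, let $\hat p_\ell$ be the empirical law of $2^\ell$ independent copies of $F$, and let $U_\ell$ be the corresponding index (2).*

*(a) We have*
$$\mathbb E\max_{\ell<L}(\mu-U_\ell)_+\le6\lambda v.$$

*(b) If $Y$ is centred and $|\theta Y|\le1/10$, then*
$$\mathbb E\exp(\theta Y+4\theta^2Y^2)\le\exp(6\theta^2\,\mathbb EY^2).$$

*(c) With $M_\ell=\min_{0\le j\le J}\{\hat p_\ell(X+4\theta_jX^2)+4(j+1)/(\theta_j2^\ell)\}$,*
$$\sum_{\ell<L}2^\ell\,\mathbb E(M_\ell-11\lambda v)_+\le\frac{61}\lambda+96HL(4J+11).$$

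*Proof of (a).* The case $v=0$ is trivial, so let $v>0$. Fix $j$ and $\ell$, and write
$$\theta=\theta_j,\qquad g=2(j+1),\qquad n=2^\ell,\qquad u=n\theta^2v.$$
Let $\bar X=\hat p_\ell X$, let $\hat v$ be the empirical variance, and set

$$D_{j,\ell}=\Big(-\bar X-2\theta\hat v-\frac{2g}{\theta n}\Big)_+.$$

Then $\max_\ell(\mu-U_\ell)_+\le\sum_{j,\ell}D_{j,\ell}$. We distinguish two ranges of $u$.

*Large batches, $u>1$.* For $|y|\le1/2$ we have $e^{-y-y^2}\le1-y$, so $\mathbb E\exp(-\theta X-\theta^2X^2)\le1$. If $D_{j,\ell}>0$, then $\bar X<0$ and $\theta\bar X^2\le-\bar X/2$. In that case

$$\hat p_\ell(X+\theta X^2)=\bar X+\theta\hat v+\theta\bar X^2\le\frac{\bar X}2+\theta\hat v<-\frac g{\theta n}.$$

Markov's inequality gives $\mathbb P(D_{j,\ell}>0)\le e^{-g}$. Since $D_{j,\ell}\le|\bar X|$, the Cauchy–Schwarz inequality yields

$$\mathbb ED_{j,\ell}\le\sqrt{v/n}\;e^{-g/2}=\theta v\,u^{-1/2}e^{-g/2}.$$

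The value of $u$ doubles with $\ell$, so these batches contribute at most $3.42\,\theta ve^{-g/2}$.

*Small batches, $u\le1$.* Since $|\theta X|\le1$, expanding the exponential gives, for every $t>0$,
$$\mathbb Ee^{-t\theta X}\le1+\theta^2ve^t\le\exp(\theta^2ve^t).$$
Take $t=\log(e/u)\ge1$, so that $\mathbb Ee^{-t\theta n\bar X}\le e^e$. We drop the term in $\hat v$ and apply $x_+\le e^{x-1}$ to $x=-t\theta n\bar X-2gt$. This gives

$$\mathbb ED_{j,\ell}\le\frac{e^{e-1}e^{-2gt}}{t\theta n}\le e^{e-1}\Big(\frac ue\Big)^{2g}\frac{\theta v}u\le0.28\,u\,\theta ve^{-g/2},$$

where the last step uses $g\ge2$. These batches contribute at most $0.56\,\theta ve^{-g/2}$.

Summing the two ranges over $j$, we obtain
$$\mathbb E\max_\ell(\mu-U_\ell)_+\le\sum_{j\ge0}4\cdot2^j\lambda v\,e^{-(j+1)}=\frac{4\lambda v}{e-2}\le6\lambda v.\qquad∎$$

*Proof of (b).* Let $y=\theta Y$ and $x=y+4y^2$. Then $|x|\le1.4|y|\le1$, so
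$$e^x\le1+x+x^2\le1+y+6y^2.$$
Take expectations and use $1+a\le e^a$. ∎

*Proof of (c).* Write $n=2^\ell$ and $\zeta_j=\hat p_\ell(X+4\theta_jX^2)-6\theta_jv$. By (b), $\mathbb Ee^{\theta_jn\zeta_j}\le1$. Since $x_+\le e^x$, for every $y\ge0$,

$$n\,\mathbb E(\zeta_j-y)_+\le\frac{e^{-\theta_jny}}{\theta_j}.\tag{7}$$

This time let $u=n\lambda^2v$.

*Large batches, $u>1$.* Take $j=0$. Since $4/(\lambda n)\le4\lambda v$, we have $M_\ell-11\lambda v\le\zeta_0-\lambda v$. By (7), batch $\ell$ contributes at most $e^{-u}/\lambda$. These contributions sum to at most $1/\lambda$.

*Small batches, $u\le1$.* Take the largest $j\le J$ with $4^ju\le1$, which means $n\theta_j^2v\le1$. By (7) with $y=0$,

$$n\,\mathbb E(M_\ell)_+\le\frac1{\theta_j}+6n\theta_jv+\frac{4(j+1)}{\theta_j}\le\frac{4j+11}{\theta_j}.$$

A value $j<J$ is chosen only when $4^{-j-1}<u\le4^{-j}$, hence for at most two batches. These values contribute at most
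$$\frac2\lambda\sum_{j\ge0}(4j+11)2^{-j}=\frac{60}\lambda.$$
The value $J$ is chosen for at most $L$ batches, and $\theta_J>1/(96H)$. It therefore contributes at most $96HL(4J+11)$. ∎
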